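\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Zeros of Dirichlet series by duality]{Zeros in Bergman--type spaces of Dirichlet series: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
	Let $\mathscr{D}_\alpha$ be the space of Dirichlet series whose coefficients are square summable against the weight $[d(n)]^{-\alpha}$. Brevig's theorem states that, for $\alpha>0$, its bounded zero sequences are those of a weighted Bergman space in a half-plane. We deduce this theorem from a Bernstein inequality for exponential polynomials and the Riesz representation theorem. The proof uses no $\overline{\partial}$-equation, no iteration, no factorization in Bergman spaces and no asymptotic formula for divisor sums.
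\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha>0$, and write $d(n)$ for the number of divisors of $n$. This note concerns the Hilbert space
\[\mathscr{D}_{\alpha} = \left\{f(s) = \sum_{n=1}^\infty \frac{a_n}{n^s} \, : \, \|f\|_{\mathscr{D}_{\alpha}}^2 = \sum_{n=1}^\infty \frac{|a_n|^2}{[d(n)]^\alpha}<\infty\right\},\]
whose elements converge absolutely in $\mathbb{C}_{1/2}=\{s=\sigma+it \,:\, \sigma>1/2\}$. Put $\beta=2^\alpha-1$. By work of Olsen \cite{olsen}, the local model for $\mathscr{D}_\alpha$ is the Bergman space $A_\beta$ of analytic functions in $\mathbb{C}_{1/2}$ with
\[\|F\|_{A_\beta}^2 = \int_{\mathbb{C}_{1/2}} |F(s)|^2 \left(\sigma-\frac{1}{2}\right)^{\beta-1} dm(s)<\infty,\]
where $m$ is area measure. We write $S\in Z(A_\beta)$ when some non-trivial function in $A_\beta$ vanishes on the sequence $S$. Multiplicities are always counted, and additional zeros are allowed.

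The bounded zero sequences for $\alpha\leq0$ were studied by Seip \cite{seip}. Our purpose is to give a simpler proof of the corresponding result for $\alpha>0$, which is due to Brevig \cite{brevig}.
\begin{thm}\label{thm:main}
	Let $\alpha>0$ and let $S=(s_j)$ be a bounded sequence in $\mathbb{C}_{1/2}$. Then $S\in Z(A_\beta)$ if and only if some non-trivial function in $\mathscr{D}_\alpha$ vanishes on $S$.
\end{thm}
In \cite{brevig}, the passage from $\mathscr{D}_\alpha$ to $A_\beta$ is quoted from \cite{olsen}. In the other direction, the Dirichlet series is built by Seip's method: a Laplace integral is discretized, the error is corrected by solving a $\overline{\partial}$-equation, and the process is iterated. The discretization relies on the Ramanujan--Wilson expansion \cite{wilson} of $\sum_{n\leq y}[d(n)]^\alpha$, to an order that grows with $\alpha$. The correction involves division by a function $G$ with no zeros outside $S$, supplied by a theorem of Horowitz \cite{horowitz}. It also calls for a lower bound for $|G|$ on a set reaching the line $\sigma=1/2$, which is more than the absence of zeros guarantees.

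We will work instead with the exponential polynomials whose exponents come from $S$. If $S\in Z(A_\beta)$ is bounded, Jensen's inequality shows that they satisfy $\|g'\|\leq M\|g\|$. Hence $g(0)$ is controlled by the values $g(\log(n/N))$, $n>N$, and the Riesz representation theorem produces the Dirichlet series. Any non-trivial $G\in A_\beta$ vanishing on $S$ will do, since we only use the integrability of $\log|G|$. About $[d(n)]^\alpha$ we need only its average order of magnitude, which is elementary. Both directions of Theorem \ref{thm:main} are proved below from textbook analysis.

The ingredients have well-known origins. Duality and sampling at the points $\log n$ were applied to interpolation and boundary behavior of Dirichlet series in \cite{olsen,olsensaksman,olsenseip}, and deriving a sampling inequality from a Bernstein inequality is a classical device. For Bernstein inequalities for exponential sums without a weight, see \cite{BEZ,newman}. Ours is proved by the resolvent transform method of Carleman and Domar (see \cite{BH,domar}), and is akin to Hedenmalm's description \cite{hedenmalm} of the spectrum of the Bergman shift modulo an invariant subspace. What we add is the observation that such an inequality replaces the whole construction of \cite{brevig,seip}.

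Throughout, $X\ll Y$ and $Y\gg X$ mean that $|X|\leq CY$ for a constant $C$, while $X\asymp Y$ means that $X\ll Y\ll X$. Constants may always depend on $\alpha$. We will use the variable $z=s-1/2$ and write $x=\Re(z)$.

\section{Proof of Theorem \ref{thm:main}}
The first two lemmas are known, and we include their proofs to keep the argument self-contained. The first can be found in \cite{DGM}.
\begin{lem}[Paley--Wiener Theorem]\label{lem:pw}
	A function $F$ belongs to $A_\beta$ if and only if
	\begin{equation}\label{eq:pw}
		F(1/2+z)=\int_0^\infty \phi(\xi)e^{-z\xi}\,d\xi, \qquad\text{where}\qquad \int_0^\infty|\phi(\xi)|^2\,\frac{d\xi}{\xi^\beta}<\infty.
	\end{equation}
\end{lem}
\begin{proof}
	Suppose that $F(1/2+z)$ is the Laplace transform of a function $\phi$ with $\phi(\xi) e^{-x\xi}\in L^2(0,\infty)$ for every $x>0$. By the theorems of Plancherel and Tonelli,
	\[\|F\|_{A_\beta}^2=2\pi\int_0^\infty\!\!\int_0^\infty|\phi(\xi)|^2e^{-2x\xi}x^{\beta-1}\,dx\,d\xi=\frac{2\pi\Gamma(\beta)}{2^\beta}\int_0^\infty|\phi(\xi)|^2\,\frac{d\xi}{\xi^\beta}.\]
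	It remains to see that each $F\in A_\beta$ is such a transform. Averaging $|F|^2$ over discs of radius $x/2$ gives $\int_{\mathbb{R}}|F(1/2+x+it)|^2\,dt\ll x^{-\beta}\|F\|_{A_\beta}^2$. Thus the Paley--Wiener theorem for $H^2$ applies in every half-plane $x>\epsilon>0$, and the resulting $\phi$ does not depend on $\epsilon$ by uniqueness of the Laplace transform.
\end{proof}

The second is immediate from the leading term $\sum_{n\leq y}[d(n)]^\alpha\sim C_\alpha y(\log y)^\beta$ in \cite{wilson}, but Rankin's trick is enough.
\begin{lem}\label{lem:div}
	For each fixed $\delta>0$ and all sufficiently large $\xi$,
	\begin{equation}\label{eq:div}
		\sum_{\xi<\log n\leq \xi+\delta}\frac{[d(n)]^\alpha}{n}\asymp \xi^\beta,
	\end{equation}
	with constants depending on $\alpha$ and $\delta$.
\end{lem}
\begin{proof}
	Write $[d(n)]^\alpha=\sum_{k\mid n}c(k)$, where $c$ is the multiplicative function with $c(p^j)=(j+1)^\alpha-j^\alpha\geq0$. Since $c(p)=\beta$, for $0<\epsilon\leq1$ we have
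	\[P(\epsilon)=\sum_{k=1}^\infty\frac{c(k)}{k^{1+\epsilon}}=\prod_p\left(1+\frac{\beta}{p^{1+\epsilon}}+\mathcal{O}\left(\frac1{p^2}\right)\right)\asymp[\zeta(1+\epsilon)]^\beta\asymp\epsilon^{-\beta}.\]
	As $c\geq0$, the sum $Q(y)=\sum_{k\leq y}c(k)/k$ satisfies
	\[P(2\epsilon)-y^{-\epsilon}P(\epsilon)\leq Q(y)\leq y^\epsilon P(\epsilon).\]
	Taking $\epsilon=B/\log y$ with a large constant $B$, we get $Q(y)\asymp(\log y)^\beta$ for large $y$.

	Now put $y=e^\xi$ and $h=(e^\delta-1)y$. The interval $(y,y+h]$ contains at most $\lfloor(y+h)/k\rfloor$ multiples of $k$, and at least $h/(2k)$ of them if $k\leq h$. Hence
	\[\frac{h}{2}\,Q(h)\leq\sum_{y<n\leq y+h}[d(n)]^\alpha\leq(y+h)\,Q(y+h),\]
	and \eqref{eq:div} follows on dividing by $y$.
\end{proof}

We now come to the main point. Set $\lambda_j=s_j-1/2$, and let $E$ be the space of finite linear combinations of the functions
\[\xi^ke^{-\lambda_j\xi},\qquad 0\leq k<\text{the multiplicity of $s_j$ in $S$}.\]
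The function $F$ in \eqref{eq:pw} vanishes on $S$ precisely when $\int_0^\infty g\phi\,d\xi=0$ for all $g\in E$. We will use the norm
\[\|g\|^2=\int_0^\infty|g(\xi)|^2(1+\xi)^\beta\,d\xi\]
and its inner product $\langle\cdot,\cdot\rangle$. The weight is increasing and submultiplicative, so for $\eta\geq0$ and any function $g$,
\begin{equation}\label{eq:shift}
	\|g(\cdot+\eta)\|\leq\|g\|\qquad\text{and}\qquad\|g(\cdot-\eta)\mathbf{1}_{[\eta,\infty)}\|\leq(1+\eta)^{\beta/2}\|g\|.
\end{equation}

\begin{lem}[Bernstein Inequality]\label{lem:bern}
	If $S\in Z(A_\beta)$ is bounded, there is a constant $M>0$ such that $\|g'\|\leq M\|g\|$ for every $g\in E$.
\end{lem}
\begin{proof}
	By Lemma \ref{lem:pw}, there is a function $\phi$ with $\int_0^\infty|\phi|^2\xi^{-\beta}\,d\xi=1$ which annihilates $E$. Note that $|\int_0^\infty v\phi\,d\xi|\leq\|v\|$ for every $v$ of finite norm. Let $G(z)$ be the Laplace transform of $\phi$, and put $e_z(\xi)=e^{-z\xi}$ and $K(x)=(1+1/|x|)^{1+\beta}$. Then $G\not\equiv0$ and
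	\begin{equation}\label{eq:G}
		|G(z)|\leq\|e_z\|\ll K(x),\qquad x>0.
	\end{equation}

	Fix $R>\sup_j|\lambda_j|$, and let $g\in E$ with $g'\neq0$. No constant below depends on $g$. The function $g$ lies in a finite-dimensional subspace of $E$ which is invariant under $D=d/d\xi$, and the eigenvalues of $D$ there are among the numbers $-\lambda_j$. For $|z|\geq R$, the equation $u'+zu=g$ therefore has the solution
	\begin{equation}\label{eq:res}
		u_z=(z+D)^{-1}g=\frac{g}{z}-\frac{g'}{z^2}+\frac{g''}{z^3}-\cdots\ \in E.
	\end{equation}
	We will estimate $u_z$ and then read off the coefficient $g'$.

	If $x<0$, then $u_z(\xi)=-\int_0^\infty e^{z\eta}g(\xi+\eta)\,d\eta$. By \eqref{eq:shift} and Minkowski's inequality, $\|u_z\|\leq\|g\|/|x|$. If $x>0$, then
	\[u_z=u_z(0)e_z+v,\qquad\text{where}\qquad v(\xi)=\int_0^\xi e^{-z\eta}g(\xi-\eta)\,d\eta,\]
	and in the same way $\|v\|\ll K(x)\|g\|$. Since $\phi$ annihilates $u_z$, we have $u_z(0)G(z)=-\int_0^\infty v\phi\,d\xi$. Together with \eqref{eq:G}, this gives $|G(z)|\,\|u_z\|\leq2\|e_z\|\,\|v\|$. In both cases,
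	\begin{equation}\label{eq:W}
		\|u_z\|\ll W(z)\|g\|,\qquad\text{where}\qquad W(z)=\begin{cases}K(x)^2, & x<0,\\ K(x)^2/|G(z)|, & x>0.\end{cases}
	\end{equation}
	Observe also that $W\gg1$, by \eqref{eq:G}.

	We claim that $\log W$ is integrable over the annulus $\Omega=\{R\leq|z|\leq2R\}$. This is clear for $\log K$. To treat $\log|G|$, pass to the unit disc by $z=(1+w)/(1-w)$. Then $x\geq(1-|w|)/2$, so $\log^+|G|$ is area integrable in the disc by \eqref{eq:G}. The means of $\log|G|$ over the circles $|w|=r$ are finite and non-decreasing in $r$, so $\log|G|$ is area integrable there as well. The claim follows, because $|dz/dw|=|1+z|^2/2$ is bounded on $\Omega$.

	Finally, consider $H(z)=\langle zg-z^2u_z,\,g'\rangle$. By \eqref{eq:res}, it is analytic for $|z|\geq R$ and at infinity, where its value is $\|g'\|^2$. By \eqref{eq:W}, $|H|\ll W\|g\|\,\|g'\|$ almost everywhere in $\Omega$. Applying Jensen's inequality on the circles $|z|=r$ and averaging over $r$, we obtain
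	\[\log\|g'\|^2\leq\frac{1}{m(\Omega)}\int_\Omega\log|H|\,dm\leq\log\big(\|g\|\,\|g'\|\big)+\mathcal{O}(1).\qedhere\]
\end{proof}

\begin{proof}[Final step in the proof of Theorem \ref{thm:main}]
	Assume first that $S\in Z(A_\beta)$. Take $M$ from Lemma \ref{lem:bern} and set $\delta=1/(2M)$. For $g\in E$, let $g_*(\xi)$ be the minimum of $|g|$ on $[\xi,\xi+\delta]$. Then
	\[|g(\xi)|\leq g_*(\xi)+\int_0^\delta|g'(\xi+\eta)|\,d\eta.\]
	By \eqref{eq:shift} we get $\|g\|\leq\|g_*\|+\delta\|g'\|\leq\|g_*\|+\|g\|/2$, that is, $\|g\|\leq2\|g_*\|$.

	Choose an integer $N\geq3$ such that \eqref{eq:div} holds for $\xi\geq\log N$, and put $\xi_n=\log(n/N)$. For every $\xi\geq0$ we then have
	\[g_*(\xi)^2(1+\xi)^\beta\ll\sum_{\xi<\xi_n\leq\xi+\delta}|g(\xi_n)|^2\,\frac{[d(n)]^\alpha}{n}.\]
	Integration in $\xi$ yields
	\begin{equation}\label{eq:samp}
		\|g\|^2\ll\sum_{n>N}|g(\xi_n)|^2\,\frac{[d(n)]^\alpha}{n},\qquad g\in E,
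	\end{equation}
	with a constant independent of $g$. The series converges by \eqref{eq:div}, since $g$ decays exponentially.

	Now $|g(0)|^2\leq2\int_0^\infty|gg'|\,d\xi\leq2M\|g\|^2$, so the functional $g\mapsto g(0)$ on $E$ is bounded in the weighted $\ell^2$ norm on the right of \eqref{eq:samp}. By the Riesz representation theorem, there are numbers $a_n$ with $\sum_{n>N}|a_n|^2/[d(n)]^\alpha<\infty$ such that
	\begin{equation}\label{eq:riesz}
		g(0)=\sum_{n>N}\frac{a_n}{\sqrt n}\,g(\xi_n),\qquad g\in E.
	\end{equation}
	For $g(\xi)=\xi^ke^{-\lambda_j\xi}$, this says that the $k$th derivative of $1-\sum_{n>N}a_nn^{-1/2}e^{-z\xi_n}$ vanishes at $z=\lambda_j$. Multiplying this function by $N^{-z}$, we find that
	\[f(s)=\frac{\sqrt N}{N^s}-\sum_{n>N}\frac{a_n}{n^s}\]
	is a non-trivial element of $\mathscr{D}_\alpha$ vanishing on $S$.

	Conversely, let $f(s)=\sum_{n\geq1} a_nn^{-s}$ be a non-trivial function in $\mathscr{D}_\alpha$ vanishing on $S$. Define
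	\[\phi(\xi)=\sum_{\xi-2<\log n\leq\xi-1}\frac{a_n}{\sqrt n},\]
	which is zero for $\xi<1$. The Cauchy--Schwarz inequality and \eqref{eq:div} with $\delta=1$ give
	\[\int_0^\infty|\phi(\xi)|^2\,\frac{d\xi}{\xi^\beta}\ll\int_1^\infty\sum_{\xi-2<\log n\leq\xi-1}\frac{|a_n|^2}{[d(n)]^\alpha}\,d\xi=\|f\|_{\mathscr{D}_\alpha}^2.\]
	Since $f$ converges absolutely, the Laplace transform of $\phi$ can be computed term by term, and it equals $f(1/2+z)(e^{-z}-e^{-2z})/z$. By Lemma \ref{lem:pw}, this defines a non-trivial function in $A_\beta$ vanishing on $S$.
\end{proof}

The interpolation result of \cite{brevig} is obtained by representing a different functional.
\begin{cor}\label{cor:int}
	If $S\in Z(A_\beta)$ is bounded and $F\in A_\beta$, then $F-f$ vanishes on $S$ for some $f\in\mathscr{D}_\alpha$.
\end{cor}
\begin{proof}
	Let $\phi$ represent $F$ as in \eqref{eq:pw}. Every $g\in E$ is entire, so Taylor's formula and Lemma \ref{lem:bern} give $\|g(\cdot-\log N)\|\leq N^M\|g\|$. By \eqref{eq:samp}, a representation of the form \eqref{eq:riesz} therefore holds with $\int_0^\infty g(\xi-\log N)\phi(\xi)\,d\xi$ in place of $g(0)$. It says that $N^{s-1/2}\left(F(s)-\sum_{n>N}a_nn^{-s}\right)$ vanishes on $S$.
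\end{proof}

The divisor function entered the argument only through \eqref{eq:div}. Thus Theorem \ref{thm:main} and Corollary \ref{cor:int} remain true when $[d(n)]^\alpha$ is replaced by any weight $w_n\geq0$ satisfying \eqref{eq:div} for some $\beta>0$ and each fixed $\delta>0$, the terms with $w_n=0$ being omitted. The corresponding extension in \cite{brevig} asks for two-sided estimates on the shrinking intervals $j^\gamma\leq\log n\leq(j+1)^\gamma$, for some $0<\gamma<2/(3+\beta)$. These imply \eqref{eq:div} by summation.

\begin{rem}
	The proof also applies when $\alpha=\beta=0$, if $A_0$ is understood as the Hardy space $H^2(\mathbb{C}_{1/2})$. Lemma \ref{lem:pw} is then the classical Paley--Wiener theorem and Lemma \ref{lem:div} is trivial. We recover Seip's theorem \cite{seip} that the bounded zero sequences of $\mathscr{H}^2=\mathscr{D}_0$ are the bounded Blaschke sequences in $\mathbb{C}_{1/2}$.
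\end{rem}

\end{document}
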